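\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{ntn}[equation]{Notation}
\newtheorem{problem}[equation]{Problem}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\matM}{\mathsf{M}}
\newcommand{\matN}{\mathsf{N}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\scrU}{\mathscr{U}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\de}{\mathrm{d}}
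\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\reg}{reg}

\title[Matroidal polynomials: an elementary approach]{Matroidal polynomials, their jets, and their singularities: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bath and Walther proved that (flag) matroidal polynomials of connected matroids have irreducible jet schemes and rational singularities. We give a short, direct proof that applies to every irreducible polynomial of degree at most one in each variable.

One lemma, a consequence of Taylor's formula and Gauss's lemma, yields: a) irreducibility of the jet schemes, in any characteristic, by a telescoping dimension count; b) rationality in characteristic zero, by writing the canonical form as a product of logarithmic and regular differentials. The proof uses no inversion of adjunction, no reduction modulo $p$, and no theorem relating jets to rational singularities. The companion results on strong $F$-regularity and on Feynman integrands are recovered as well.
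\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polynomial is \emph{multiaffine} (or \emph{square-free supported}) if it has degree at most one in each variable. The classical example is the Kirchhoff polynomial of a graph, which lists its spanning trees. The configuration polynomials of \cite{BEK} and the basis polynomials of matroids are generalizations. Bath and Walther \cite{BW} placed these in the larger classes of \emph{matroidal} and \emph{flag matroidal polynomials}. Although already the Kirchhoff hypersurfaces are motivically as complicated as possible \cite{BB}, the main result of \cite{BW} shows that the singularities in all these classes are mild.

\begin{theorem}[{\cite[Thm.~1.1]{BW}}]\label{thm-main}
Let $\KK$ be algebraically closed of characteristic zero. Suppose that $\zeta$ is
\begin{itemize}
\item a matroidal polynomial on a connected matroid of positive rank, or
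\item a flag matroidal polynomial on a terminally strict and terminally connected flag matroid.
\end{itemize}
Then the $m$-th jet scheme of $\Var(\zeta)$ is irreducible for every $m\geq 0$, and $\Var(\zeta)$ has rational singularities.
\end{theorem}

Smooth varieties count here as having rational singularities. In the flag case, \cite{BW} also asks for terminal rank at least two; we will not need this.

\medskip

The original proof estimates dimensions of jet schemes by an induction along handles of the matroid. Rationality then comes from Musta\c t\u a's theorem \cite{Mustata}, proved by motivic integration, that a local complete intersection has rational singularities if and only if all its jet schemes are irreducible.

Bath, Musta\c t\u a and Walther \cite{BMW} discovered that the matroid serves only to make $\zeta$ irreducible: every irreducible multiaffine polynomial has rational singularities. They use minimal log discrepancies and inversion of adjunction, and Sarkar \cite{Sarkar} extended the result with methods of the Minimal Model Program. Conca, De Stefani, N\'u\~nez-Betancourt and Smirnov \cite{CDNS} gave a short induction in characteristic $p$, based on Glassbrenner's criterion. They return to characteristic zero by spreading out and applying Smith's theorem \cite{Smith}. Larson observed that rationality also follows from Brion's work on multiplicity-free varieties \cite{Brion}, and proved that such varieties are $F$-rational \cite{Larson}. Each of these later arguments still needs Musta\c t\u a's theorem to reach the assertion on jets.

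\medskip

In this article we prove the two assertions directly, and independently of each other, in the generality of \cite{BMW}. Theorems \ref{thm-jets} and \ref{thm-rational} combine to:

\begin{theorem}\label{thm-multiaffine}
Let $f$ be an irreducible multiaffine polynomial over an algebraically closed field $\KK$. Then all jet schemes of $\Var(f)$ are irreducible and reduced. If $\KK$ has characteristic zero, then $\Var(f)$ has rational singularities.
\end{theorem}

In characteristic zero this statement is known from \cite{BMW} and \cite{Mustata}; our contribution is the proof. Given an irreducible subvariety $W$ of the singular locus, we differentiate $f$ by a minimal set of variables so that the result does not vanish on $W$. Lemma \ref{lem-key} shows that the remaining variables satisfy a relation on $W$. For jets, the successive derivatives account for codimension $m+1$, and the relation supplies the one extra condition that irreducibility requires. For rationality, the quotients of successive derivatives show that the canonical form has at worst simple poles on a resolution, and the relation removes them. The first argument needs only elementary dimension theory. The second needs, in addition, the standard description of rational singularities by differential forms.

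\medskip

Several ingredients have predecessors. The passage from matroids to multiaffine polynomials, and the homogenization in Section \ref{sec-Feynman}, are taken from \cite{BMW}. Lemma \ref{lem-key} refines the bound $\operatorname{mult}_W(f)<\operatorname{codim}W$, which is obtained there by induction and Bertini's theorem. Moving variables into the ground field is a device of \cite{CDNS}. The reduction of irreducibility to a dimension estimate is the elementary first step of \cite{Mustata}. Our count, one coordinate at a time, is in the spirit of the Schwartz--Zippel lemma \cite{Schwartz}, and producing logarithms from one linear variable after another is familiar from Feynman integration \cite{Brown}.

\medskip

Section \ref{sec-basic} collects definitions and reduces Theorem \ref{thm-main} to Theorem \ref{thm-multiaffine}. The lemma is proved in Section \ref{sec-key}, and Section \ref{sec-jets} completes the proof. Sections \ref{sec-F} and \ref{sec-Feynman}, which are not needed for Theorem \ref{thm-main}, derive the other two theorems announced in the introduction of \cite{BW}. We close with an open problem.

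\section{Basic Notions}\label{sec-basic}

The following notation is in force everywhere.
\begin{itemize}
\item $\KK$ is a field, $E=\{1,\dots,n\}$, and $\KK[A]:=\KK[\{x_i\}_{i\in A}]$ for $A\subseteq E$.
\item $\partial_i:=\partial/\partial x_i$, $\partial_A:=\prod_{i\in A}\partial_i$, and $\bsx^A:=\prod_{i\in A}x_i$.
\item $\min(f)$ is the lowest nonzero homogeneous component of $f\neq0$.
\end{itemize}

\subsection{Polynomials Attached to Matroids and Flags}

We refer to \cite{Oxley} for matroid terminology. A matroid on $E$ is \emph{disconnected} if there is a partition $E=E'\sqcup E''$ into nonempty sets, with a matroid on each, such that the bases on $E$ are the unions of a basis on $E'$ and a basis on $E''$. A connected matroid of positive rank has no loops. The next two definitions are those of \cite{BW}.

\begin{dfn}
Let $\matM$ be a matroid on $E$. A \emph{matroid support polynomial} on $\matM$ is a sum $\sum_B c_B\bsx^B$ over the bases $B$ of $\matM$, with all $c_B\in\KK^\times$.

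Fix \emph{singleton data}, that is, monic polynomials $\ell_e,d_e\in\KK[x_e]$ with $\deg\ell_e=1$ and $\deg d_e\le1$ for each $e\in E$. The \emph{matroidal polynomials} on the empty matroid are the nonzero constants. For $E\neq\emptyset$, a polynomial $\zeta_\matM\in\KK[E]$ is \emph{matroidal} on $\matM$ if for every $e\in E$ one has
\begin{equation}\label{eqn-DC}
\zeta_\matM=\begin{cases}
\ell_e\,\zeta_{\matM/e}&\text{if $e$ is a coloop},\\
d_e\,\zeta_{\matM\setminus e}&\text{if $e$ is a loop},\\
\zeta_{\matM\setminus e}+\ell_e\,\zeta_{\matM/e}&\text{otherwise},
\end{cases}
\end{equation}
for some matroidal polynomials $\zeta_{\matM\setminus e},\zeta_{\matM/e}\in\KK[E\smallsetminus\{e\}]$ on the deletion and the contraction.
\end{dfn}

\begin{dfn}
A \emph{flag matroid} is a sequence $\scrM=(\matM_k,\dots,\matM_1)$ of matroids on $E$, with $\rank(\matM_1)\geq1$, in which each circuit of $\matM_{i+1}$ is a union of circuits of $\matM_i$. It is \emph{terminally connected} if $\matM_1$ is connected, and \emph{terminally strict} if $k=1$ or $\rank(\matM_1)<\rank(\matM_2)$. A \emph{flag matroidal polynomial} on $\scrM$ is a sum $\sum_i\zeta_{\matM_i}$, where $\zeta_{\matM_i}$ is a matroid support polynomial on $\matM_i$.
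\end{dfn}

All these polynomials are visibly multiaffine. As in \cite{BW}, their irreducibility is read off from the terms of lowest degree.

\begin{lemma}\label{lem-irred}
Let $f\in\KK[E]$ be multiaffine. If $\min(f)$ is a matroid support polynomial on a connected matroid $\matM$ of positive rank on $E$, then $f$ is irreducible.
\end{lemma}

\begin{proof}
Since the rank is positive, $f$ is not constant. Suppose $f=gh$ with $g,h$ not constant. Degrees in each variable add, so $g\in\KK[E']$ and $h\in\KK[E'']$ for a partition of $E$ into nonempty sets. No terms cancel in $\min(f)=\min(g)\min(h)$. Hence the bases of $\matM$ are the sets $B'\cup B''$ with $\bsx^{B'}$ in $\min(g)$ and $\bsx^{B''}$ in $\min(h)$. Both families $\{B'\}$ and $\{B''\}$ inherit the exchange axiom, so $\matM$ is disconnected.
\end{proof}

\begin{proposition}\label{prop-reduction}
The polynomials $\zeta$ of Theorem \ref{thm-main} are irreducible.
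\end{proposition}

\begin{proof}
In a flag matroid, independent sets of $\matM_i$ are independent in $\matM_{i+1}$, so the ranks weakly increase with $i$. Terminal strictness gives $\min(\zeta)=\zeta_{\matM_1}$, and Lemma \ref{lem-irred} applies.

Now let $\zeta$ be matroidal on $\matM$, and translate the variables so that $\ell_e=x_e$ for all $e$. Given $A\subseteq E$, set the variables $x_e$ with $e\notin A$ to zero, one at a time. Neither $\matM$ nor its deletions have loops. By \eqref{eqn-DC}, each step therefore produces a matroidal polynomial on the deletion, unless $e$ is a coloop, in which case it produces zero. We meet a coloop exactly when the rank drops. So the result is zero if $A$ does not span $\matM$. If $A$ is a basis, the result is matroidal on a matroid consisting of coloops, and so lies in $\KK^\times\bsx^A$. The process does not change the coefficient of $\bsx^A$. Thus $\min(\zeta)$ is a matroid support polynomial on $\matM$, and Lemma \ref{lem-irred} applies again.
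\end{proof}

\subsection{A Primer on Jets}

Let $\KK$ be algebraically closed, $f\in\KK[E]$ irreducible, and $X=\Var(f)\subseteq\KK^n$. The \emph{$m$-th jet scheme} is
\[
\scrL_m(X):=\{\gamma=(\gamma_1,\dots,\gamma_n)\in(\KK[t]/(t^{m+1}))^n\mid f(\gamma)=0\}.
\]
It is cut out of $\KK^{(m+1)n}$ by the $m+1$ coefficients of $f(\gamma)$. (In characteristic zero, writing $\gamma_i=\sum_q x_i^{(q)}t^q/q!$ gives the equations used in \cite{BW}.) A jet $\gamma$ \emph{lies over} the point $\gamma(0)$. We write $\ord$ for the $t$-adic order on $\KK[t]/(t^{m+1})$, with $\ord(0):=m+1$. We need two standard facts.
\begin{enumerate}[label=(J\arabic*)]
\item\label{J1} Every irreducible component of $\scrL_m(X)$ has dimension at least $(m+1)(n-1)$.
\item\label{J2} The jets over $X_{\reg}$ form a smooth irreducible open subscheme of dimension $(m+1)(n-1)$.
\end{enumerate}
The first is Krull's height theorem. For the second, note that where $\partial_if\neq0$ the equations can be solved successively for the higher coefficients of $\gamma_i$. So the jets over $X_{\reg}$ form a locally trivial $\KK^{m(n-1)}$-bundle.

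\subsection{A Primer on Rational Singularities}

Suppose in addition that $\KK$ has characteristic zero and that $X$ is normal. Let $\pi\colon Y\to X$ be a resolution of singularities that is an isomorphism over $X_{\reg}$. Then $X$ has \emph{rational singularities} if $R^i\pi_*\mathscr{O}_Y=0$ for $i>0$. For a normal Cohen--Macaulay variety this is equivalent to $\pi_*\omega_Y=\omega_X$, by Kempf's criterion (\cite[p.~50]{KKMS}, \cite[Lem.~5.12]{KM}).

The hypersurface $X$ is Cohen--Macaulay, and by adjunction $\omega_X$ is generated by the residue form
\begin{equation}\label{eqn-omega}
\omega=\frac{\de x_2\wedge\dots\wedge\de x_n}{\partial_1f}.
\end{equation}
Here the variables may be numbered in any way for which $\partial_1f\neq0$; the choice affects only the sign of $\omega$. In sum, \emph{$X$ has rational singularities if and only if $\pi^*\omega$ has no pole along any prime divisor of $Y$ that maps into $X_{\Sing}$.}

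\section{The Singular Locus of a Multiaffine Polynomial}\label{sec-key}

The following lemma, valid over any field, drives all that follows.

\begin{lemma}\label{lem-key}
Let $f\in S:=\KK[E]$ be irreducible and multiaffine, and let $\frakp\subseteq S$ be a prime containing $f,\partial_1f,\dots,\partial_nf$. Choose $B\subseteq E$ minimal with $a:=\partial_Bf\notin\frakp$, and set $T:=\KK[E\smallsetminus B]$. Then:
\begin{enumerate}[label=(\alph*)]
\item\label{key-a} $|B|\geq2$ and $a\in T$;
\item\label{key-b} for each $i\in B$ there is $r_i\in T[1/a]$ with $x_i-r_i\in\frakp S[1/a]$;
\item\label{key-c} $\frakp\cap T\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Such a set $B$ exists, since $\partial_Af\in\KK^\times$ if $\bsx^A$ is a monomial of $f$ of top degree. Part \ref{key-a} is immediate from the hypotheses. For $i\in B$, the polynomial $\partial_{B\smallsetminus\{i\}}f\in T[x_i]$ is linear in $x_i$ with leading coefficient $a$, so it has the form $a(x_i-r_i)$. It lies in $\frakp$ by minimality of $B$, which proves \ref{key-b}.

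Suppose $\frakp\cap T=0$, and let $L$ be the fraction field of $T$. Then $\frakp$ generates a proper ideal of $L[\{x_i\}_{i\in B}]$, which by \ref{key-b} is the ideal of the point $r=(r_i)_{i\in B}$. Hence $(\partial_Af)(r)=0$ for all $A\subsetneq B$, and Taylor's formula reads
\[
f=\sum_{A\subseteq B}(\partial_Af)(r)\prod_{i\in A}(x_i-r_i)=a\prod_{i\in B}(x_i-r_i).
\]
As $|B|\geq2$, this makes $f$ reducible over $L$, contrary to Gauss's lemma.
\end{proof}

\begin{corollary}\label{cor-normal}
If $\KK$ is algebraically closed and $f$ is irreducible and multiaffine, then $\Var(f)$ is normal.
\end{corollary}

\begin{proof}
Let $\frakp$ define a component of the singular locus. By \ref{key-b}, the domains $S/\frakp$ and $T/(\frakp\cap T)$ have the same fraction field. So $\dim S/\frakp\le n-|B|-1\le n-3$ by \ref{key-c} and \ref{key-a}, and Serre's criterion applies.
\end{proof}

\begin{ntn}\label{ntn-chain}
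In the setting of Lemma \ref{lem-key}, renumber the variables so that $B=\{1,\dots,b\}$, and put $f_i:=\partial_1\cdots\partial_if$ for $0\le i\le b$. Then $f_0=f$, $f_b=a$, and for $1\le i\le b$ we have
\begin{equation}\label{eqn-chain}
f_{i-1}=x_if_i+g_i\qquad\text{with } f_i,g_i\in\KK[x_{i+1},\dots,x_n].
\end{equation}
\end{ntn}

\section{Jets and Rationality of Multiaffine Polynomials}\label{sec-jets}

In this section $\KK$ is algebraically closed, $f\in\KK[E]$ is irreducible and multiaffine, and $X=\Var(f)$.

\subsection{Irreducibility of Jets}

\begin{theorem}\label{thm-jets}
For all $m\geq0$, the scheme $\scrL_m(X)$ is an irreducible and reduced complete intersection of dimension $(m+1)(n-1)$.
\end{theorem}

\begin{proof}
Suppose that an irreducible component $C$ of $\scrL_m(X)$ lies over $X_{\Sing}$. Apply Lemma \ref{lem-key} and Notation \ref{ntn-chain} to the prime ideal $\frakp$ of the set $\{\gamma(0)\mid\gamma\in C\}$. After replacing $C$ by a dense open subset, the orders
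\[
\nu_i:=\ord f_i(\gamma),\qquad 0\le i\le b,
\]
do not depend on $\gamma\in C$. We have $\nu_0=m+1$ since $f(\gamma)=0$, and $\nu_b=0$ since $a\notin\frakp$.

Let $C_i$ be the (constructible) image of $C$ under $\gamma\mapsto(\gamma_{i+1},\dots,\gamma_n)$, so that $C_0=C$. A nonzero element of $\frakp\cap T$ gives a nontrivial equation for $C_b$, whence
\[
\dim C_b\le(m+1)(n-b)-1.
\]
Let $1\le i\le b$. If $\gamma,\gamma'\in C$ have the same image in $C_i$, then \eqref{eqn-chain} gives
\[
(\gamma_i-\gamma_i')\,f_i(\gamma)=f_{i-1}(\gamma)-f_{i-1}(\gamma'),
\]
and so $\ord(\gamma_i-\gamma'_i)\geq\nu_{i-1}-\nu_i$. The fibers of $C_{i-1}\to C_i$ thus have dimension at most $(m+1)-(\nu_{i-1}-\nu_i)$. (If $\nu_{i-1}<\nu_i$, this bound holds trivially.) Adding up,
\begin{align*}
\dim C&\le(m+1)(n-b)-1+\sum_{i=1}^b\big((m+1)-(\nu_{i-1}-\nu_i)\big)\\
&=(m+1)(n-1)-1,
\end{align*}
which contradicts \ref{J1}.

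Hence every component meets the open set in \ref{J2}. So $\scrL_m(X)$ is irreducible and generically reduced, of dimension $(m+1)(n-1)$. Being defined by $m+1$ equations, it is a complete intersection. It therefore has no embedded components and is reduced.
\end{proof}

\subsection{Rationality of the Singularities}

\begin{theorem}\label{thm-rational}
If $\KK$ has characteristic zero, then $X$ has rational singularities.
\end{theorem}

\begin{proof}
By Corollary \ref{cor-normal}, $X$ is normal. Let $D$ be a prime divisor on the resolution $Y$ with $\pi(D)\subseteq X_{\Sing}$. We identify the function fields of $X$ and $Y$, and show that the form \eqref{eqn-omega} is regular at the generic point of $D$.

Apply Lemma \ref{lem-key} and Notation \ref{ntn-chain} to the prime ideal $\frakp$ of $\pi(D)$. The nonzero polynomials $f_1,\dots,f_b$ do not involve $x_1$, while $f$ does, so none of them vanishes identically on $X$. For $2\le i\le b$, put
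\[
y_i:=f_{i-1}/f_i=x_i+g_i/f_i.
\]
Then $\partial_1f=f_1=a\,y_2\cdots y_b$, and $\de y_i-\de x_i$ is a combination of the $\de x_j$ with $j>i$. Therefore
\begin{equation}\label{eqn-dlog}
\omega=\frac1a\cdot\frac{\de y_2}{y_2}\wedge\dots\wedge\frac{\de y_b}{y_b}\wedge\eta,\qquad\text{where }\eta:=\de x_{b+1}\wedge\dots\wedge\de x_n.
\end{equation}

We now work near a general point of $D$, with local coordinates of which one, $z$, defines $D$. There $a$ is a unit, since $a\notin\frakp$. Each $y_i$ is a unit times an integer power of $z$, so $\de y_i/y_i$ is a regular form plus an integer multiple of $\de z/z$. By \eqref{eqn-dlog},
\[
\omega=\alpha+\beta\wedge\frac{\de z}{z}\wedge\eta
\]
with $\alpha$ and $\beta$ regular. Since $\frakp\cap T\neq0$, the functions $x_{b+1},\dots,x_n$ are algebraically dependent on $D$, and so $\eta$ pulls back to zero on $D$. This means that $\eta=\de z\wedge\eta'+z\eta''$ with $\eta'$ and $\eta''$ regular. Hence $\omega=\alpha+\beta\wedge\de z\wedge\eta''$ is regular.
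\end{proof}

This proves Theorem \ref{thm-multiaffine}. By Proposition \ref{prop-reduction}, Theorem \ref{thm-main} follows.

\section{The $F$-singularities of Multiaffine Polynomials}\label{sec-F}

Lemma \ref{lem-key} also gives \cite[Thm.~1.2]{BW}, in the more general form due to \cite{CDNS}. The proof in \cite{CDNS} uses the same criterion and is about as short as the one below, so here we claim no simplification over it.

Let $\FF$ be a field of characteristic $p>0$. Strong $F$-regularity is defined in \cite{BW} for $F$-finite rings, so we assume $[\FF:\FF^p]<\infty$. An $F$-finite domain $R$ is \emph{strongly $F$-regular} if for each $0\neq c\in R$ the $R$-linear map $R\to R^{1/p^e}$, $1\mapsto c^{1/p^e}$, splits for some $e>0$. This holds for regular rings, and it holds for $R$ if and only if it holds for all localizations of $R$ at primes \cite[Thm.~3.1]{HH}. We use the following case of Glassbrenner's criterion \cite[Thm.~2.3]{Glassbrenner}. Let $(Q,\frakm)$ be an $F$-finite regular local ring, $f\in\frakm$ a prime element, and $c\in Q\smallsetminus(f)$. If $(Q/(f))[1/c]$ is strongly $F$-regular and $cf^{p-1}\notin\frakm^{[p]}$, then $Q/(f)$ is strongly $F$-regular. Here $\frakm^{[p]}$ is the ideal generated by the $p$-th powers of the elements of $\frakm$.

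\begin{theorem}\label{thm-F}
If $f\in S=\FF[E]$ is irreducible and multiaffine, then $R=S/(f)$ is strongly $F$-regular. In particular, this holds for matroid support polynomials on connected matroids of positive rank.
\end{theorem}

\begin{proof}
If not, let $\frakp\ni f$ be a prime of $S$ that is minimal with $R_\frakp$ not strongly $F$-regular. As $R_\frakp$ is not regular, $\frakp$ contains all $\partial_if$, and Lemma \ref{lem-key} applies. Let $c$ be any nonzero element of $\frakq:=\frakp\cap T$. Then $c\notin(f)$ since $f\notin T$, and $R_\frakp[1/c]$ is strongly $F$-regular by minimality of $\frakp$. The criterion forces $cf^{p-1}\in\frakp^{[p]}S_\frakp$. This ideal is stable under derivations, so it contains
\[
(\partial_B)^{p-1}(cf^{p-1})=((p-1)!)^{|B|}\,a^{p-1}c.
\]
This is a unit multiple of $c$, and so $\frakq\subseteq\frakp^2S_\frakp$. By Lemma \ref{lem-key}\ref{key-b}, the substitution $x_i\mapsto r_i$ for $i\in B$ defines a local homomorphism $S_\frakp\to T_\frakq$ that fixes $T$. Applying it gives $\frakq\subseteq\frakq^2T_\frakq$. Then $\frakq=0$ by Nakayama's lemma, contrary to Lemma \ref{lem-key}\ref{key-c}. The last assertion follows from Lemma \ref{lem-irred}.
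\end{proof}

\section{Feynman Integrands and Feynman Diagrams}\label{sec-Feynman}

Let $\KK$ again be algebraically closed of characteristic zero. A \emph{Feynman integrand} in the sense of \cite{BW} has the form $\zeta_\matN(1+\Delta)+\xi_\matM$. Here $\Delta$ is a linear form, and $\zeta_\matN,\xi_\matM$ are matroid support polynomials for a flag matroid $(\matM,\matN)$ with $\rank(\matM)=\rank(\matN)+1$. Such a polynomial need not be multiaffine, but its homogenization is multiaffine in suitable coordinates, as observed in \cite{BMW}.

\begin{theorem}\label{thm-Feynman}
Let $g$ be a matroid support polynomial on a connected matroid of positive rank on $E$. Let $0\neq h\in\KK[E]$ be multiaffine and homogeneous of degree $\deg(g)+1$, and let $\Delta\in\KK[E]$ be a linear form, possibly zero. Then $Z=\Var(g(1+\Delta)+h)$ has rational singularities, and all its jet schemes are irreducible and reduced. In particular, this holds for Feynman integrands with $\matN$ connected.
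\end{theorem}

\begin{proof}
By Lemma \ref{lem-irred}, $g$ is irreducible. It involves every variable, since the matroid has no loops. Its only multiaffine multiples in $\KK[E]$ are therefore its scalar multiples, so $g$ and $h$ are coprime. Take a new variable $x_0$ and put $y:=x_0+\Delta$. In the coordinates $y,x_1,\dots,x_n$, the polynomial $gy+h$ is multiaffine and irreducible, so Theorem \ref{thm-multiaffine} applies to it.

In the coordinates $x_0,\dots,x_n$, the map $(\lambda,x)\mapsto(\lambda,\lambda x)$ identifies the scheme $\KK^\times\times Z$ with the open part $x_0\neq0$ of $\Var(gy+h)$. Jet schemes commute with products and open immersions, so $\scrL_m(\KK^\times)\times\scrL_m(Z)$ is irreducible and reduced, and hence so is $\scrL_m(Z)$. Rationality passes from $\KK^\times\times Z$ to $Z$ by faithfully flat base change applied to a resolution of $Z$.
\end{proof}

A \emph{Feynman diagram} is a connected graph $G$ with masses $m_e$ on its edges and momenta $p(v)$, of sum zero, on its external vertices; we put $p(v)=0$ at the other vertices. Its polynomial is $\scrG=\scrU(1+\sum_em_e^2x_e)+\scrF_0$, where
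\[
\scrU=\sum_{\tau}\bsx^{E\smallsetminus\tau},\qquad \scrF_0=\sum_{\tau_1\sqcup\tau_2}|p(\tau_1)|^2\,\bsx^{E\smallsetminus(\tau_1\sqcup\tau_2)}.
\]
The sums run over spanning trees and spanning $2$-forests, and $p(\tau_1)$ is the total momentum of the vertices of $\tau_1$. Of the hypothesis of \emph{general kinematics} we use only that $p\neq0$ and that no proper nonempty subsum of the external momenta has norm zero. (Some such condition is necessary: if $\scrF_0=0$ and a mass is nonzero, then $\scrG$ is reducible.) Together with Theorem \ref{thm-Feynman}, the next statement gives \cite[Thm.~1.3]{BW}. We omit one-edge graphs, for which $\deg\scrG\le1$ in the cases listed.

\begin{corollary}
Let $G$ have at least two edges and a connected graphic matroid. Suppose that all masses and momenta vanish, or that $p$ is real scalar and nonzero, or that $p$ is vector-valued with general kinematics. Then $\Var(\scrG)$ has irreducible jet schemes and rational singularities.
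\end{corollary}

\begin{proof}
The polynomial $\scrU$ is a matroid support polynomial on the dual of the graphic matroid, which is connected of positive rank. In the first case $\scrG=\scrU$, and Theorem \ref{thm-multiaffine} applies. In the other two cases, by Theorem \ref{thm-Feynman} it suffices to check that $\scrF_0\neq0$. Pick a vertex $v$ with $p(v)\neq0$ and a spanning tree $\tau$. The momenta of the components of $\tau-v$ add up to $-p(v)$, so one component $\tau_1$ has $p(\tau_1)\neq0$. Removing from $\tau$ the edge that joins $\tau_1$ to $v$ leaves a $2$-forest with nonzero coefficient.
\end{proof}

\section{Future Directions}

Bath and Walther ask for the dimension of the space of $m$-jets over the singular locus \cite[Sec.~7]{BW}. The count in Theorem \ref{thm-jets} answers this one point at a time. Let $P\in X$ have multiplicity $\mu$, and choose $B$ with $|B|=\mu$ and $(\partial_Bf)(P)\neq0$. For jets over $P$, the set $C_b$ satisfies the $n-\mu$ equations $\gamma_j(0)=P_j$, $j\notin B$, so the count bounds their dimension by $mn-(m+1-\mu)$. On the other hand, these jets are cut out of $\KK^{mn}$ by $\max(0,m+1-\mu)$ equations. Their dimension is therefore exactly
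\[
mn-\max(0,m+1-\mu).
\]
This is the counterpart for jets of the estimate for minimal log discrepancies in \cite{BMW} and of the formula for $F$-pure thresholds in \cite{CDNS}. It reduces the question to the following one.

\begin{problem}
For a matroid support polynomial and for each $\mu\geq2$, determine the dimension of the set of points of multiplicity $\mu$.
\end{problem}

\begin{thebibliography}{KKMS73}

\bibitem[BB03]{BB} P.~Belkale and P.~Brosnan, \emph{Matroids, motives, and a conjecture of Kontsevich}, Duke Math. J. \textbf{116} (2003), 147--188.

\bibitem[BEK06]{BEK} S.~Bloch, H.~Esnault, and D.~Kreimer, \emph{On motives associated to graph polynomials}, Comm. Math. Phys. \textbf{267} (2006), 181--225.

\bibitem[BMW25]{BMW} D.~Bath, M.~Musta\c t\u a, and U.~Walther, \emph{Singularities of square-free polynomials}, Int. Math. Res. Not. IMRN (2025), no.~15, rnaf239; arXiv:2412.11309.

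\bibitem[Bri03]{Brion} M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. \textbf{331}, Amer. Math. Soc., 2003, 13--23.

\bibitem[Bro09]{Brown} F.~Brown, \emph{The massless higher-loop two-point function}, Comm. Math. Phys. \textbf{287} (2009), 925--958.

\bibitem[BW24]{BW} D.~Bath and U.~Walther, \emph{Matroidal polynomials, their singularities, and applications to Feynman diagrams}, arXiv:2404.07885.

\bibitem[CDNS25]{CDNS} A.~Conca, A.~De Stefani, L.~N\'u\~nez-Betancourt, and I.~Smirnov, \emph{F-singularities of polynomials with square-free support}, arXiv:2501.16198.

\bibitem[Gla96]{Glassbrenner} D.~Glassbrenner, \emph{Strong $F$-regularity in images of regular rings}, Proc. Amer. Math. Soc. \textbf{124} (1996), 345--353.

\bibitem[HH89]{HH} M.~Hochster and C.~Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France \textbf{38} (1989), 119--133.

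\bibitem[KKMS73]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford, and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. \textbf{339}, Springer, 1973.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Lar26]{Larson} M.~Larson, \emph{$F$-rationality of multiplicity-free subvarieties}, arXiv:2608.16999.

\bibitem[Mus01]{Mustata} M.~Musta\c t\u a, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. \textbf{145} (2001), 397--424.

\bibitem[Oxl11]{Oxley} J.~Oxley, \emph{Matroid theory}, second ed., Oxford Univ. Press, 2011.

\bibitem[Sar25]{Sarkar} S.~Sarkar, \emph{Singularity of $\mathbb{Q}$-divisors of multidegree one in multiprojective space}, arXiv:2505.00960.

\bibitem[Sch80]{Schwartz} J.~T. Schwartz, \emph{Fast probabilistic algorithms for verification of polynomial identities}, J. ACM \textbf{27} (1980), 701--717.

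\bibitem[Smi97]{Smith} K.~E. Smith, \emph{$F$-rational rings have rational singularities}, Amer. J. Math. \textbf{119} (1997), 159--180.

\end{thebibliography}

\end{document}
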